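\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\cov}{cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Quadratic Security Needs Linear Communication, Even Adaptively: Perfectly Complete and Two-Message Key Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties, each allowed $\ell$ queries to a random oracle, want to agree on a key by exchanging $c$ bits in public.
Merkle's puzzles force an eavesdropper to make order $\ell^2$ queries, which is optimal, but they use more than $\ell$ bits.
The known proofs that so much communication is necessary assume that the honest queries do not depend on earlier oracle answers.
We remove this assumption for perfectly complete protocols and for two-message protocols.
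Every perfectly complete protocol, with any number of rounds, can be broken with $O(\ell^{11/6}c^{1/6})$ queries.
Every two-message protocol, with any probability of agreement, can be broken with $O(\ell^{3/2}c^{1/2})$ queries when $c\le \ell$.
In both classes quadratic security therefore requires $c=\Omega(\ell)$, which is tight up to logarithmic factors.
The attacks simulate an honest view while altering few oracle answers, and the many-round analysis rests on a maximal correlation bound for algorithms that query each point rarely.
We also observe that successive refinement gives quadratic security with $O(\ell)$ bits in $O(\log^*\ell)$ rounds.
Our lower bounds do not cover protocols that have both imperfect completeness and more than two messages.
\end{abstract}

\section{Introduction}
Key agreement over a public channel began with Merkle's puzzles \cite{merkle}.
In the random oracle formulation, Alice and Bob each evaluate a random function at $\ell$ random points in a domain of size about $\ell^2$.
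Alice publishes her values, Bob points to one that he has also seen, and its preimage is the key.
An eavesdropper, Eve, needs order $\ell^2$ queries to find it.
Impagliazzo and Rudich \cite{ir} showed that polynomially many queries break every protocol in this model, and Barak and Mahmoody \cite{bm} reduced the number to $O(\ell^2)$.
Merkle's security is thus the best possible.

His communication, order $\ell\log\ell$ bits, is a separate obstacle, since a party can evaluate a hash function on far more points than it can afford to transmit.
Haitner, Mazor, Oshman, Reingold and Yehudayoff \cite{hmory} asked whether quadratic security forces linear communication.
They proved that it does when the queries are uniformly random, and when the protocol has two messages and nonadaptive queries.
Huang, Mao, Yang and Zhang \cite{hmyz} allowed any number of rounds, for nonadaptive protocols with perfect completeness (the two keys are always equal).
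Both works leave adaptive queries open.
This is a substantial restriction, because it excludes even the iteration of a hash function.
For adaptive protocols we know of no earlier bound beyond $c=\Omega(\log\ell)$, which holds because Eve can rerun the protocol until the transcript repeats, at an expected cost of $O(2^c\ell)$ queries.

In this paper we answer the question of \cite{hmory} for adaptive protocols in each of these two classes.
If a protocol is perfectly complete, or has two messages, then quadratic security requires $\Omega(\ell)$ bits however the queries are chosen.
More generally, a protocol in these classes with polylogarithmic communication falls short of quadratic security by a polynomial factor.

A heuristic for the linear bound comes from Liu's analysis of distributed density estimation \cite{liu}, which reduces that problem to a pair of biased Bernoulli variables.
When the dependence between two terminals is carried by events of probability $p$, the maximal correlation is $O(p)$, and a communicated bit yields only $O(p)$ information about the dependence, regardless of the number of rounds.
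A few rounds of successive refinement attain this rate.
Key agreement has rare events of the same kind.
With $O(\ell/p)$ queries Eve can learn every point that the parties have queried with probability above $p$, so that any remaining secret depends on events of probability at most $p$.
Liu's tradeoff then suggests that the parties need order $1/p$ bits.

The difficulty is that the events in \cite{liu} are independent across samples, so its bounds tensorize.
For adaptive queries, rarity alone implies no correlation bound.
Benjamini, Schramm and Wilson \cite{bsw} constructed balanced functions that an algorithm can evaluate while reading each input with very small probability.
Two independent runs of that algorithm are perfectly correlated.

We recover a correlation bound in three steps.
First, an honest view can be sampled from Eve's posterior by running on an oracle and \emph{patching} some of its answers.
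The squares of the patching probabilities sum to $O(c)$ on average.
Second, we let Eve run any adaptive procedure that finds honest queries at rate above $p$, rather than only single queries of that quality.
When she stops, a simulated view meets the real one in few points, so the way they meet is unaffected by a little noise in the oracle.
Third, with this noise present, the maximal correlation of two views is again proportional to $p$, by an inequality of Schramm and Steif \cite{ss}.
It follows that two simulated views usually avoid each other's patches.
They then fit in a single oracle, and perfect completeness forces their keys to be equal.

Our results have two limits.
They do not treat protocols with three or more messages and imperfect completeness.
Also, when $c$ is much smaller than $\ell$, our attacks cost more than the $O(\ell c)$ queries obtained in \cite{hmyz} for nonadaptive protocols.
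We do not claim that our exponents are optimal in that range.

{\bf Related work. }
Mazor \cite{mazor} gave a perfectly complete variant of Merkle's protocol with roughly the same security, so perfect completeness does not itself rule out a quadratic gap.
Eve's stopping rule extends the heavy-query rule of \cite{ir,bm}.
The patching procedure is Marton's sequential coupling \cite{marton}, applied along the path of a query algorithm.
Presampling \cite{unruh,cdgs} also describes an oracle conditioned on a short string, but it fixes points that an attacker may be unable to find, whereas Eve must pay for each point she uses.
Refinement by random supersets is due to H{\aa}stad and Wigderson \cite{hw}, and tower-type schedules appear in \cite{st} and \cite{liu}.
Recent attacks in the quantum random oracle model \cite{llll,knvy} concern a different question, namely whether polynomially many queries suffice.

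{\bf Organization of the paper. }
Section~\ref{sec_prelim} fixes notation, and Section~\ref{sec_main} states the results.
Section~\ref{sec_sim} constructs the simulator, and Section~\ref{sec_corr} bounds the chance that another algorithm meets its patches.
Section~\ref{sec_upper} gives the $O(\ell)$-bit protocol.
The lower bounds are proved in Section~\ref{sec_two} for two messages and in Section~\ref{sec_int} for any number of rounds.

\section{Preliminaries}\label{sec_prelim}
\subsection{Notation}
Entropy $H$ and relative entropy $D$ are measured in nats.
Pinsker's inequality bounds the total variation distance between $P$ and $Q$ by $\sqrt{D(P\|Q)/2}$.
For a real random variable $\phi$ we write $\|\phi\|:=\sqrt{\E[\phi^2]}$.

\subsection{Query Algorithms}
An \emph{oracle} is a function from a finite set $\mathcal X$ to a finite alphabet $\Sigma$.
None of our lower bounds depends on the sizes of these sets.
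Let $U$ be the uniform distribution on $\Sigma$.
For a partial function $z$ with domain $\mathcal Z\subseteq\mathcal X$, let $U_z$ be the uniform distribution on oracles extending $z$.

A \emph{query algorithm} chooses each query, and when to stop, from its coins and the earlier answers.
Its \emph{record} consists of its coins, queries and answers.
If it runs on a uniform oracle, then the unqueried values remain independent and uniform given the record.

\begin{defn}
Fix $z$. An algorithm that queries only outside $\mathcal Z$ is \emph{$\theta$-sparse} if, on an oracle drawn from $U_z$, it queries each given point with probability at most $\theta$.
\end{defn}

\subsection{Correlated Oracles}
Let $G\sim U_z$, and obtain $G'$ by resampling each value outside $\mathcal Z$ independently with probability $1-\rho$.
We call $(G,G')$ a \emph{$\rho$-correlated pair}.
Every real function of $G$ has an orthogonal decomposition $f=\sum_{S\subseteq\mathcal X\setminus\mathcal Z}f_S$.
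Here $f_S$ depends only on the values in $S$ and is orthogonal to every function that ignores some point of $S$.
We have \cite[Chapter~8]{odonnell}
\begin{align}
\E[f(G)g(G')]=\sum_S\rho^{|S|}\,\E[f_S(G)g_S(G)].
\label{e_noise}
\end{align}

\section{Problem Setup and Main Results}\label{sec_main}
An \emph{$(\ell,c)$-protocol}, where $c\ge1$, is specified as follows.
\begin{itemize}
\item The oracle $F$ is uniform on $\Sigma^{\mathcal X}$.
\item Alice and Bob have independent private coins with finite ranges. They may also use public coins, which Eve sees and which are not counted as communication.
\item Each party makes at most $\ell$ queries in total. A query may depend on everything that party has seen.
\item They exchange at most $c$ bits. The bits sent so far determine who speaks next and whether the exchange has ended. The transcript is denoted by $\Pi$.
\item Alice outputs $K_A$ and Bob outputs $K_B$. The \emph{agreement probability} is $\alpha:=\PP[K_A=K_B]$.
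\item Eve sees $\Pi$, queries $F$, and tries to output $K_B$. Only her queries are counted.
\end{itemize}
The protocol is \emph{perfectly complete} if $K_A=K_B$ for every oracle and all coins.
It has \emph{two messages} if $\Pi$ consists of a message $\Pi_1$ from Alice followed by a message $\Pi_2$ from Bob.
Alice may make further queries after receiving $\Pi_2$.

\begin{rem}
In the lower bounds we fix the public coins, construct an attack for each fixing, and average.
We may therefore assume that there are no public coins and that $H(\Pi)\le c\ln2$.
\end{rem}

\begin{thm}\label{thm_two}
For every two-message $(\ell,c)$-protocol and every integer $k\ge1$, there is an eavesdropper that makes at most $3k\ell$ queries and outputs $K_B$ with probability at least
\begin{align}
\alpha-\frac{\sqrt{c\ell}}{k}-\sqrt{\frac ck}.
\end{align}
This remains true if $c$ bounds only the length of $\Pi_1$.
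\end{thm}
The proof is in Section~\ref{sec_two}.
For $c\le\ell$, taking $k$ to be a large multiple of $\sqrt{c\ell}$ gives an attack with $O(\ell^{3/2}c^{1/2})$ queries.
Since $\Pi_2$ may be arbitrarily long, the theorem also bounds the length of the public key in an encryption scheme.

Our main result places no limit on the interaction.
\begin{thm}\label{thm_int}
Let $\delta\in(0,\frac13)$ and $c\le2^{-12}\delta^2\ell$.
For every perfectly complete $(\ell,c)$-protocol, there is an eavesdropper that makes at most
\begin{align}
16\,\delta^{-7/3}\,\ell^{11/6}c^{1/6}
\label{e_main}
\end{align}
queries and outputs the key with probability at least $1-3\delta$.
\end{thm}
The proof is in Section~\ref{sec_int}.
For fixed $\delta$ and larger $c$, the attack of \cite{bm} already has the order in \eqref{e_main}.

\begin{cor}\label{cor_main}
Fix $\kappa,\gamma\in(0,1)$.
Consider an $(\ell,c)$-protocol that is perfectly complete or has two messages.
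If no eavesdropper with at most $\kappa\ell^2$ queries outputs $K_B$ with probability above $\alpha-\gamma$, then $c=\Omega(\ell)$, with a constant depending only on $\kappa$ and $\gamma$.
\end{cor}
\begin{proof}
Since $c\ge1$, we may assume that $\ell$ is large.
Apply Theorem~\ref{thm_two} with $k=\lfloor\kappa\ell/3\rfloor$, or Theorem~\ref{thm_int} with $\delta=\gamma/4$.
Either one contradicts the hypothesis once $c/\ell$ is below a constant depending on $\kappa$ and $\gamma$.
\end{proof}

The protocols of \cite{merkle,mazor} show that Corollary~\ref{cor_main} is tight up to logarithmic factors.
With a small error and a few more rounds, the logarithm in Merkle's communication disappears.
Hence no extension of the corollary to all protocols can give more than $\Omega(\ell)$.

\begin{thm}\label{thm_upper}
For each $\delta\in(0,\frac14)$ there is $\kappa>0$ such that, for all large $\ell$, some $(\ell,52\ell/\delta)$-protocol with $2\log^*\ell+O(1)$ messages has $\alpha\ge1-\delta$, while every eavesdropper with at most $\kappa\ell^2$ queries outputs $K_B$ with probability at most $\frac12+2\delta$.
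\end{thm}
This is a direct combination of Merkle's protocol with the refinement scheme of \cite{st,liu}; see Section~\ref{sec_upper}.

\section{Simulation of Posterior Views}\label{sec_sim}
Throughout this section an \emph{honest algorithm} has coins $R$ with finite range, makes at most $n$ queries to a uniform oracle $F$, and publishes $\Pi$.
In Section~\ref{sec_two} it will be Alice up to her first message.
In Section~\ref{sec_int} it will be the whole protocol.

\subsection{States and Their Tilt}
A \emph{state} is a pair $w=(\pi,z)$, where $\pi$ is the published value and $z$ lists Eve's queries and answers.
Suppose Eve runs any query algorithm on input $\Pi$ and stops in state $W$.
Given $(R,F)$, the probability of $W=(\pi,z)$ is a function of $(\pi,z)$ times the indicator of
\begin{align}
\{\Pi=\pi,\ F\text{ extends }z\}.
\label{e_state}
\end{align}
Conditioning $(R,F)$ on $W=w$ is therefore the same as conditioning on \eqref{e_state}.

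The honest \emph{view} relative to $w$ is
\begin{align}
V=\bigl(R,(x_1,y_1),\dots,(x_t,y_t)\bigr),\qquad t\le n,
\end{align}
which lists, in order, the distinct honest queries outside $\mathcal Z$ and their answers.
Write $Q:=\{x_1,\dots,x_t\}$.
Given $z$, the prefix $(R,y_1,\dots,y_{i-1})$ determines whether there is an $i$-th query and, if so, the point $x_i$.

A \emph{posterior at $w$} is the distribution $P$ of $(V,F)$ given \eqref{e_state} and, possibly, a further event determined by $V$.
When $F$ extends $z$, the view determines $\Pi$.
So under any posterior, given $V$, the oracle is uniform among those that agree with $z$ and $V$.

Let $P_i$ be the conditional distribution of $y_i$ given $(R,y_1,\dots,y_{i-1})$.
Define the \emph{tilt}
\begin{align}
\Phi(P):=\E_P\sum_{i=1}^tD(P_i\|U).
\end{align}
The chain rule gives
\begin{align}
H_P(F|R)=\E_P\Bigl[\sum_{i=1}^tH(P_i)+(|\mathcal X|-|\mathcal Z|-t)\ln|\Sigma|\Bigr],
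\end{align}
and hence
\begin{align}
\Phi(P)=(|\mathcal X|-|\mathcal Z|)\ln|\Sigma|-H_P(F|R).
\label{e_tilt}
\end{align}
The average tilt is controlled by the communication, however many queries Eve makes.

\begin{lem}\label{lem_budget}
Let $W$ be the final state of any eavesdropper, and let $B$ be a function of $(W,V)$.
Let $P_{w,b}$ be the posterior given $W=w$ and $B=b$. Then
\begin{align}
\E[\Phi(P_{W,B})]\le H(\Pi)+H(B|W).
\end{align}
\end{lem}
\begin{proof}
Conditioning on Eve's coins changes neither the posteriors nor $H(\Pi)$, and does not increase $H(B|W)$ on average.
So assume that she is deterministic.
Given $\Pi$, her possible answer sequences form a prefix-free set over $\Sigma$, which gives
$H(W)\le H(\Pi)+\E|\mathcal Z|\ln|\Sigma|$.
Since $F$ is independent of $R$,
\begin{align}
H(F|R,W,B)\ge|\mathcal X|\ln|\Sigma|-H(W)-H(B|W).
\end{align}
Substitute these bounds into the average of \eqref{e_tilt}.
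\end{proof}

\subsection{The Patched Run}
For a posterior $P$ at $w$, define a query algorithm $\mathsf S_P$ as follows.

\noindent{\bf Input.} An oracle $G$ extending $z$.

\noindent{\bf Initialization.} Draw $R$ from its marginal under $P$.

\noindent{\bf Iterations.}
While $(R,y_1,\dots,y_{i-1})$ calls for a query $x_i$, read $u=G(x_i)$.
With probability $\min\{1,P_i(u)/U(u)\}$ set $y_i=u$.
Otherwise declare $x_i$ \emph{patched}, and draw $y_i$ from the distribution proportional to $(P_i-U)_+$.
These two choices use independent coins attached to the point $x_i$.

\noindent{\bf Output.}
The resulting view $V$.
We denote by $G^*$ the oracle obtained from $G$ by setting $G^*(x_i)=y_i$ for all $i$.

Each $y_i$ lies in the support of $P_i$.
Thus $\mathsf S_P$ is well defined on every $G$ extending $z$, and it makes at most $n$ queries, all outside $\mathcal Z$.
The oracles $G$ and $G^*$ differ only at patched points.
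Let $\tau_i$ be the total variation distance between $P_i$ and $U$, and let
\begin{align}
\sigma_i:=\bigl(1-U(y_i)/P_i(y_i)\bigr)_+.
\end{align}

\begin{lem}\label{lem_sim}
Suppose that $G\sim U_z$.
\begin{enumerate}
\item The pair $(V,G^*)$ has distribution $P$.
\item The point $x_i$ is patched with probability $\tau_i$ given the preceding steps, and with probability $\sigma_i$ given $(V,G^*)$.
\item $\E\sum_i\tau_i^2\le\Phi(P)/2$ and $\E\sum_i\sigma_i^2\le2\Phi(P)$.
\end{enumerate}
\end{lem}
\begin{proof}
Given the preceding steps, $G(x_i)$ is uniform.
Hence $y_i=y$ occurs without a patch with probability $\min\{P_i(y),U(y)\}$, and with a patch with probability $(P_i(y)-U(y))_+$.
These add up to $P_i(y)$.
Later steps depend on step $i$ only through $y_i$, and the unqueried values are uniform given the record.
This proves the first two claims.

The bound on $\tau_i$ is Pinsker's inequality.
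For $\sigma_i$, put $s(y):=P_i(y)/U(y)$.
The function $s\ln s-s+1$ is nonnegative, and by Taylor's theorem it is at least $(s-1)^2/(2s)$ for $s\ge1$.
Therefore
\begin{align}
D(P_i\|U)&\ge\sum_{y:\,s(y)>1}U(y)\frac{(s(y)-1)^2}{2s(y)}
\\
&=\frac12\sum_{y:\,s(y)>1}P_i(y)\Bigl(1-\frac1{s(y)}\Bigr)^2.
\end{align}
Sum over $i$ and take expectations.
\end{proof}

\section{Bounds on Correlation}\label{sec_corr}
We combine a maximal correlation bound for rare events with a comparison between a quadratic divergence and relative entropy; a similar pairing appears in \cite{liu}.
Lemma~\ref{lem_sim} supplies our comparison.
The next theorem supplies the maximal correlation bound.

\begin{thm}\label{thm_corr}
Let $(G,G')$ be a $\rho$-correlated pair with $0\le\rho<1$.
Run two $\theta$-sparse algorithms with independent coins, one on $G$ and the other on $G'$.
If $\phi$ and $\psi$ are bounded real functions of their respective records, then
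\begin{align}
|\cov(\phi,\psi)|\le\frac{\theta}{(1-\rho)^2}\,\|\phi\|\,\|\psi\|.
\end{align}
\end{thm}
This follows from the argument of Schramm and Steif \cite{ss}.
The Appendix gives that argument for general alphabets and randomized outputs.

\begin{cor}\label{cor_hit}
Let $P$ be a posterior at $w$ for which $\mathsf S_P$ is $\theta$-sparse.
Let $\mathsf A$ be a $\theta$-sparse algorithm with at most $n$ queries.
Run $\mathsf S_P$ on $G$ and $\mathsf A$ on $G'$, with independent coins, where $(G,G')$ is $\rho$-correlated.
The probability that $\mathsf A$ queries a point patched by $\mathsf S_P$ is at most
\begin{align}
\theta\Bigl(1+\frac1{(1-\rho)^2}\Bigr)\sqrt{\frac{n\Phi(P)}2}.
\end{align}
\end{cor}
\begin{proof}
For $x\notin\mathcal Z$, let $\phi_x:=\tau_i$ if $x$ is the $i$-th query of $\mathsf S_P$, and $\phi_x:=0$ if $\mathsf S_P$ never queries $x$.
Let $\psi_x$ be the indicator that $\mathsf A$ queries $x$.

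Condition on both oracles away from $x$, and on all coins except those of $\mathsf S_P$ attached to $x$.
This determines whether each algorithm reaches $x$, and the distribution $P_i$ that $\mathsf S_P$ uses there.
The value $G(x)$ is still uniform.
Consequently
\begin{align}
\PP[x\text{ is patched and }\mathsf A\text{ queries }x]=\E[\phi_x\psi_x].
\label{e_pair}
\end{align}
We have $\sum_x\|\psi_x\|^2\le n$, and Lemma~\ref{lem_sim} gives $\sum_x\|\phi_x\|^2\le\Phi(P)/2$.
By sparsity and the Cauchy--Schwarz inequality,
\begin{align}
\sum_x\E[\phi_x]\E[\psi_x]\le\theta\,\E\sum_i\tau_i\le\theta\sqrt{n\Phi(P)/2}.
\end{align}
By Theorem~\ref{thm_corr} and the Cauchy--Schwarz inequality,
\begin{align}
\sum_x\cov(\phi_x,\psi_x)\le\frac{\theta}{(1-\rho)^2}\sqrt{n\Phi(P)/2}.
\end{align}
Add these two bounds and take a union bound over $x$ in \eqref{e_pair}.
\end{proof}

\section{Key Agreement Upper Bound}\label{sec_upper}
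We prove Theorem~\ref{thm_upper}.
Let $|\mathcal X|=N:=\lfloor\ell^2/\ln(4/\delta)\rfloor$.
Each oracle value consists of a \emph{name} in $\{1,\dots,\ell^6\}$ and a \emph{key bit}.
Put $a_0:=1$ and $a_j:=\min\{2^{a_{j-1}},\ell^2\}$.
Let $r$ be the first index with $a_r=\ell^2$, so that $r=\log^*\ell+O(1)$.

\subsection{The Protocol}
The parties query independent uniform $\ell$-subsets of $\mathcal X$, and each lists the names received.
In stage $j=1,\dots,r$, the public coins provide a sequence of independent sets of names, each containing every name independently with probability $1/a_j$.
Alice sends the index of the first set that contains her current list, and Bob deletes his names outside that set.
They repeat this with the roles exchanged and a fresh sequence.
An index $i$ is sent in the Elias gamma code, using at most $2\log_2i+1$ bits.

At the end, each party outputs the key bit belonging to its smallest remaining name, breaking ties arbitrarily.
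A party with an empty list outputs $0$.
If the exchange has not finished within $52\ell/\delta$ bits, both stop and output $0$.

\subsection{Communication and Agreement}
A name held by both parties is never deleted.
Any other name survives stage $j$ with probability $1/a_j$, because its membership played no part in the choice of the set.
Let $s$ be the expected number of common names, so that $s\le\ell^2/N+1$.
A list encoded in stage $j$ has expected size at most $s+\ell/\prod_{i<j}a_i$.
For a list of size $u$, the index is geometric with mean $a_j^u$.
By Jensen's inequality, the expected communication without the cutoff is at most
\begin{align}
2r+4\sum_{j=1}^r\Bigl(s+\frac{\ell}{\prod_{i<j}a_i}\Bigr)\log_2a_j.
\label{e_cost}
\end{align}
Since $\log_2a_j\le a_{j-1}$,
\begin{align}
\sum_{j=1}^r\frac{\log_2a_j}{\prod_{i<j}a_i}\le1+1+\frac12+\frac14+\dots=3.
\end{align}
So \eqref{e_cost} is at most $13\ell$ for large $\ell$, and the cutoff is reached with probability at most $\delta/4$.

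The query sets are disjoint with probability at most $e^{-\ell^2/N}\le\delta/4$.
Two points of $\mathcal X$ share a name with probability at most $\ell^{-2}$.
Some name held by only one party survives with probability at most $2/\ell$.
Thus, with probability at least $1-\delta$, the names are distinct, a common query exists, and both parties output the key bit $K^*$ of the common query with the smallest name.

\subsection{Security}
Condition on the names being distinct, on the set of all names, on the public coins, and on two intersecting initial lists.
This fixes the transcript and the name attached to $K^*$.
By symmetry, the assignment of names to points is a uniform bijection, and the key bits are independent and uniform.
An eavesdropper with $q$ queries finds the relevant point with probability at most $q/N$, and otherwise $K^*$ is uniform given her record.
She therefore outputs $K_B$ with probability at most $\frac12+q/N+\delta$.
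Taking $\kappa=\delta/(2\ln(4/\delta))$ proves Theorem~\ref{thm_upper}.

\section{Two-Message Lower Bound}\label{sec_two}
We prove Theorem~\ref{thm_two}.
The honest algorithm is Alice up to the moment she sends $\Pi_1$, so $n=\ell$ and the published value has entropy at most $c\ln2$.
For a state $w=(\pi,z)$, let $P_w$ be the posterior with no further conditioning, and let $\mu_w$ be its marginal on the oracle.

\subsection{The Attack}
Define a test $\mathsf T_w$ on an oracle $G$ extending $z$.
\begin{enumerate}
\item Run Bob on $G$, with fresh coins and first message $\pi$, to obtain a reply and a key.
\item Run $\mathsf S_{P_w}$ on $G$ to obtain $V$ and $G^*$.
\item Resume Alice from $V$, with that reply and the oracle $G^*$, to obtain a second key.
\end{enumerate}
The test accepts if the keys are equal.
Its last two steps together form one run of Alice on $G^*$, so it makes at most $2\ell$ queries.
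Let $A_w(\nu)$ be its acceptance probability when $G\sim\nu$.

Eve first runs Bob $k$ times on $F$, with first message $\Pi_1$ and independent coins, and reaches a state $W_0$.
Let $W_{j+1}$ be the state reached from $W_j$ by running $\mathsf T_{W_j}$ on $F$.
She chooses $J$ uniformly from $\{0,\dots,k-1\}$ and stops at $W:=W_J$.
Finally she performs steps 2 and 3 of $\mathsf T_W$ on $F$ with the real reply $\Pi_2$, and outputs the resulting key.
This takes at most $3k\ell$ queries.

The real Bob's coins are independent of $(R,F,W)$, because $W$ is computed without $\Pi_2$.
He therefore plays the part of step 1, and Eve succeeds with probability $\E[A_W(\mu_W)]$.

\subsection{Replacing the Oracle by a Uniform One}
Let $\Delta(w):=D(\mu_w\|U_z)$.
By \eqref{e_tilt} we have $\Delta(w)\le\Phi(P_w)$, so Lemma~\ref{lem_budget} gives $\E[\Delta(W_0)]\le c\ln2$.
Let $d(w)$ be the relative entropy between the record of $\mathsf T_w$ under $\mu_w$ and its record under $U_z$.
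For each fixing of the coins of $\mathsf T_w$, apply the chain rule by revealing first its answers and then the rest of the oracle.
Averaging over the coins yields
\begin{align}
\Delta(w)=d(w)+\E[\Delta(W_{j+1})\,|\,W_j=w].
\end{align}
The sum over $j$ telescopes, so $\E[d(W)]\le(c\ln2)/k$.
Write $Z$ for the partial function in $W$.
By the inequalities of Pinsker and Jensen,
\begin{align}
\E[A_W(\mu_W)]\ge\E[A_W(U_Z)]-\sqrt{c/k}.
\label{e_two1}
\end{align}

\subsection{Bob Avoids the Patches}
Fix $w$ and let $G\sim U_z$.
Suppose that step 1 used $G^*$ in place of $G$.
By Lemma~\ref{lem_sim}, the test would then be an honest execution conditioned on $W=w$.
The runs of Bob on $G$ and $G^*$ coincide unless the run on $G^*$ queries a patched point.

Let $g_{\pi,f}(x)$ be the probability, over Bob's coins, that he queries $x$ on first message $\pi$ and oracle $f$.
Apply the first two claims of Lemma~\ref{lem_sim} and average over $W$ to get
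\begin{align}
\E[A_W(U_Z)]\ge\alpha-\E\sum_i\sigma_i\,g_{\Pi_1,F}(x_i).
\label{e_two2}
\end{align}
The last expectation refers to the real view and oracle, with $\sigma_i$ computed from $P_W$.

Lemmas~\ref{lem_budget} and~\ref{lem_sim} give $\E\sum_i\sigma_i^2\le2c\ln2$.
Next condition on $(R,F)$.
A query $x$ of Alice with $g_{\Pi_1,F}(x)=g$ is missed by Eve's first $k$ runs with probability $(1-g)^k$, and only then can it be one of the $x_i$.
Since $g^2(1-g)^k\le4/(ek)^2$,
\begin{align}
\E\sum_ig_{\Pi_1,F}(x_i)^2\le\frac{4\ell}{e^2k^2}.
\end{align}
By the Cauchy--Schwarz inequality and $8\ln2<e^2$, the expectation subtracted in \eqref{e_two2} is at most $\sqrt{c\ell}/k$.
Together with \eqref{e_two1}, this proves Theorem~\ref{thm_two}.

\section{Interactive Lower Bound}\label{sec_int}
We prove Theorem~\ref{thm_int}.
The honest algorithm is now the entire protocol, with $n=2\ell$, coins $R=(R_A,R_B)$, published value $\Pi$, and key $K:=K_A=K_B$.
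Perfect completeness enters only through the following standard fact.

\begin{lem}\label{lem_bind}
Two executions with the same oracle and the same transcript have the same key.
\end{lem}
\begin{proof}
Run the protocol with Alice's coins from the first execution and Bob's coins from the second.
By induction on the bits sent, the transcript is unchanged.
Alice outputs the first key and Bob outputs the second, so they are equal.
\end{proof}

\subsection{Lower Bounding the Tilt of a Stable State}
\begin{defn}
A state $w$ is \emph{$p$-stable} if every deterministic algorithm $\mathsf A$ that queries $F$ only outside $\mathcal Z$ satisfies
\begin{align}
\E\bigl[|Q_{\mathsf A}\cap Q|\,\big|\,w\bigr]\le p\,\E\bigl[|Q_{\mathsf A}|\,\big|\,w\bigr],
\label{e_stable}
\end{align}
where $Q_{\mathsf A}$ is its set of queries and $Q$ is the set of honest queries outside $\mathcal Z$.
\end{defn}
By averaging, \eqref{e_stable} then holds for algorithms with fresh coins as well.

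\begin{thm}\label{thm_tilt}
Let $m\ge1$, $\delta>0$ and $p=\delta m/n$, and let $w$ be $p$-stable.
Let $B\in\{0,1\}$ be a function of $K$ that takes each value with probability at least $\delta$ given $w$.
Then
\begin{align}
\max_{b\in\{0,1\}}\Phi(P_{w,b})\ge\frac{n}{2312\,m^6}.
\end{align}
\end{thm}
\begin{proof}
Let $\mathsf S_b$ be the patched run for $P_{w,b}$, and put $\theta:=m/n$.
Applied to a single query, \eqref{e_stable} gives $\PP[x\in Q|w]\le p$, and so $\PP[x\in Q|w,B=b]\le\theta$.
By Lemma~\ref{lem_sim}, both $\mathsf S_0$ and $\mathsf S_1$ are $\theta$-sparse.

\emph{Step 1: one run meets a patch of the other.}
Run $\mathsf S_0$ and $\mathsf S_1$ with independent coins on the same $G\sim U_z$, obtaining views $V_0$ and $V_1$.
These views have the same transcript and different keys.
If they agreed at every common query, a single oracle would extend $z$, $V_0$ and $V_1$, contrary to Lemma~\ref{lem_bind}.
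So they always disagree at a common query, and at least one of the runs patched that point.

After exchanging the labels if necessary, the event
\begin{align}
\mathcal H:=\{\mathsf S_1\text{ queries a point patched by }\mathsf S_0\}
\end{align}
has probability at least $1/2$.

\emph{Step 2: few common queries come before the meeting.}
Let $Q_0$ be the query set of $\mathsf S_0$, and let $G^*$ be its patched oracle.
Let $L$ count the points of $Q_0$ that $\mathsf S_1$ queries before it first queries a point patched by $\mathsf S_0$.
If $\mathcal H$ fails, $L$ counts all the common queries.

Until that moment, $\mathsf S_1$ behaves on $G$ as it would on $G^*$ with the same coins.
Hence $L$ is at most the number of points of $Q_0$ that $\mathsf S_1$ queries when run on $G^*$.
By Lemma~\ref{lem_sim}, $(V_0,G^*)$ is distributed as the real view and oracle given $w$ and $B=0$.
Apply \eqref{e_stable} to $\mathsf S_1$, which makes at most $n$ queries, and then condition on $B=0$.
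This gives
\begin{align}
\E[L]\le pn/\delta=m.
\end{align}

\emph{Step 3: the meeting survives noise.}
Put $1-\rho:=1/(4m)$.
Obtain $G''$ from $G$ by resampling each value in $Q_0$ independently with probability $1-\rho$.
The probability that one of the $L$ points counted above is resampled is at most $(1-\rho)\E[L]\le1/4$.
If none of them is resampled and $\mathcal H$ occurs, then $\mathsf S_1$, run on $G''$ with the same coins, still queries a point patched by $\mathsf S_0$.
This happens with probability at least $1/4$.

Now let $(G,G')$ be a $\rho$-correlated pair.
Given the record of $\mathsf S_0$, the oracles $G'$ and $G''$ have the same distribution.
Indeed, they are generated in the same way on $Q_0$, and both are independent and uniform outside $\mathcal Z\cup Q_0$.
So $\mathsf S_1$, run on $G'$, queries a point patched by $\mathsf S_0$ with probability at least $1/4$.

\emph{Step 4: the correlation bound.}
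By Corollary~\ref{cor_hit} and $m\ge1$,
\begin{align}
\frac14&\le\frac mn\,(1+16m^2)\sqrt{\frac{n\Phi(P_{w,0})}2}
\\
&\le17m^3\sqrt{\frac{\Phi(P_{w,0})}{2n}}.
\end{align}
Rearranging gives the claim, since $68^2/2=2312$.
\end{proof}

\subsection{Recovering the Key}
Set
\begin{align}
m:=\frac14\Bigl(\frac{\delta^2\ell}{c}\Bigr)^{1/6},\qquad p:=\frac{\delta m}{n}.
\end{align}
The hypothesis of Theorem~\ref{thm_int} says that $m\ge1$.

Eve starts from the complete transcript.
As long as her state is not $p$-stable, she runs a deterministic algorithm that violates \eqref{e_stable} and adds its answers to her state.
Each such algorithm makes at least one new query, so she reaches a stable state $W$ after at most $|\mathcal X|$ iterations.
She outputs the most likely key given $W$.

In each iteration, the conditional expected number of newly found honest queries exceeds $p$ times the conditional expected number of queries made.
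There are at most $n$ honest queries to find.
Summing over the iterations, Eve makes at most $n/p$ queries in expectation.

Call $w$ \emph{undecided} if every key has probability at most $1-\delta$ given $w$.
In such a state the keys can be split into two classes, each of probability at least $\delta$.
If some key has probability at least $\delta$, take it as one class.
Otherwise collect keys until their total first reaches $\delta$; this total is below $2\delta<1-\delta$.
Let $B$ be the class of $K$ when $W$ is undecided, and let $B=0$ otherwise.

Theorem~\ref{thm_tilt} and Lemma~\ref{lem_budget} now give
\begin{align}
\PP[W\text{ undecided}]\cdot\frac{\delta n}{2312\,m^6}
&\le\E[\Phi(P_{W,B})]
\\
&\le(c+1)\ln2\le2c.
\end{align}
Substituting $n=2\ell$ and $m^6=\delta^2\ell/(4096c)$ shows that $W$ is undecided with probability less than $\delta$.
In any other state Eve errs with probability less than $\delta$.
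Her total error probability is thus at most $2\delta$.

Finally, stop the attack if its number of queries would exceed
\begin{align}
\frac{n}{p\delta}=\frac{4\ell^2}{\delta^2m}=16\,\delta^{-7/3}\ell^{11/6}c^{1/6}.
\end{align}
By Markov's inequality this adds at most $\delta$ to the error probability, which proves Theorem~\ref{thm_int}.

\begin{rem}
The division of the honest algorithm into two parties was used only in Lemma~\ref{lem_bind}.
The same attack therefore recovers the secret output of any algorithm with $2\ell$ queries, provided that the oracle and a $c$-bit public output always determine it.
In particular, a noninteractive commitment that is binding for every oracle needs length $\Omega(\ell)$ to be hiding against order $\ell^2$ queries.
\end{rem}

\appendix[Proof of Theorem~\ref{thm_corr}]
Let $\mathcal V$ be the record of the first algorithm, and let $\mathcal Q$ be its query set.
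Put $f(G):=\E[\phi|G]$.
Fix $k\ge1$ and let $h:=\sum_{|S|=k}f_S$.
By orthogonality, and because $\phi$ is a function of $\mathcal V$,
\begin{align}
\|h\|^2=\E[\phi h]=\E\bigl[\phi\,\E[h|\mathcal V]\bigr]\le\|\phi\|\,\bigl\|\E[h|\mathcal V]\bigr\|.
\label{e_app1}
\end{align}

Given $\mathcal V$, the values outside $\mathcal Z\cup\mathcal Q$ are independent and uniform.
Regard $h$ as a function of these values.
A term $f_S$ with $S\cap\mathcal Q\ne\emptyset$ depends on fewer than $k$ of them.
The terms with $S\cap\mathcal Q=\emptyset$ are unchanged.
They are orthogonal to one another, to the constants, and to all terms of the first kind.
Therefore
\begin{align}
\E[h^2|\mathcal V]\ge\E[h|\mathcal V]^2+\sum_{|S|=k,\ S\cap\mathcal Q=\emptyset}\|f_S\|^2.
\end{align}
Taking expectations and using sparsity,
\begin{align}
\bigl\|\E[h|\mathcal V]\bigr\|^2
&\le\sum_{|S|=k}\|f_S\|^2\,\PP[S\cap\mathcal Q\ne\emptyset]
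\\
&\le k\theta\|h\|^2.
\end{align}
With \eqref{e_app1}, this gives $\|h\|\le\sqrt{k\theta}\,\|\phi\|$.
The same bound, with $\psi$ in place of $\phi$, holds for the degree-$k$ part of $g(G'):=\E[\psi|G']$.

The two algorithms have independent coins, so $\E[\phi\psi]=\E[f(G)g(G')]$.
By \eqref{e_noise} and the Cauchy--Schwarz inequality at each degree,
\begin{align}
|\cov(\phi,\psi)|\le\sum_{k\ge1}\rho^kk\theta\,\|\phi\|\,\|\psi\|
=\frac{\theta\rho}{(1-\rho)^2}\|\phi\|\,\|\psi\|.
\end{align}
Since $\rho<1$, the theorem follows.

\end{document}
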